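\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}

\begin{document}

\title{Compatible sets and blocks in homogeneous effect algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jen\v ca proved that each finite compatible subset of a homogeneous effect
algebra lies in a block, and asked whether finiteness can be dropped. We show
that it cannot: there is a countable orthocomplete orthoalgebra which has an
infinite compatible subset and only finite blocks. We then determine how far the
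theorem extends. It holds for arbitrary compatible sets whenever each pair of
elements has finitely many Mackey decompositions up to a natural equivalence.
The homogeneous algebras in which all decompositions of a pair are equivalent
form the largest class, closed under finite products and unions of chains, in
which the unrestricted theorem is true. In every homogeneous effect algebra, the
intersection of all blocks containing a given internally compatible set has the
Riesz decomposition property. In particular, the compatibility center has this
property, which answers a second question of Jen\v ca. For orthocomplete
homogeneous effect algebras, we reduce the embedding problem to the sharp
elements, and we prove that the algebra is a lattice if its sharp elements form
a lattice. This solves a third problem of Jen\v ca.
\end{abstract}

\keywords{effect algebra, orthoalgebra, block, compatibility, Mackey
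decomposition, Riesz decomposition property}
\subjclass{Primary 06C15; Secondary 03G12}

\maketitle

\section{Introduction}

Foulis and Bennett \cite{FB} proposed effect algebras as an algebraic model of
unsharp quantum measurements. The motivating example is the interval $[0,I]$ of
self-adjoint operators on a Hilbert space. Orthomodular lattices, orthomodular
posets \cite{PP}, orthoalgebras \cite{FGR} and MV-algebras give further
examples. A basic problem for all these structures is to recognize the sets of
elements that belong to a single classical part, or \emph{block}.

For lattice ordered effect algebras, Rie\v canov\'a \cite{R} showed that pairwise
compatibility is enough. Jen\v ca \cite{J01} introduced the wider class of
homogeneous effect algebras, taking as blocks the maximal subalgebras with the
Riesz decomposition property (RDP). His main theorem identifies the blocks with
the maximal internally compatible sets containing $1$. It follows that each
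\emph{finite} compatible set lies in a block, so the blocks cover the algebra.
Subsequent work \cite{D,P,J10,NP12,NP13} studied coverings by MV-algebras and the
structure of orthocomplete algebras. For instance, Niederle and Paseka
\cite{NP13} proved that the blocks of an orthocomplete homogeneous effect algebra
are MV-algebras. To our knowledge, the following has remained open.

\begin{question}[{\cite[Question 3.15]{J01}}]\label{question}
In a homogeneous effect algebra, does each compatible set, finite or not, lie in
a block?
\end{question}

The answer is known to be positive for orthomodular posets and for lattice
ordered effect algebras, and it is trivially positive under RDP. We show that in
general it is negative, even for countable orthocomplete orthoalgebras
(Theorem \ref{counter}), and that the smallest set for which it fails can have
any infinite cardinality (Example \ref{kappa}).

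The obstruction is that two elements may be compatible in essentially different
ways. We call the common part in a Mackey decomposition of a pair a
\emph{witness}, and we introduce an equivalence relation on the witnesses of a
pair. If each pair has finitely many classes of witnesses, then every compatible
set lies in a block (Theorem \ref{embed}). This covers the known cases, all
effect algebras with interpolation, and all homogeneous effect algebras with
finitely many blocks. Countably many classes are not enough. The homogeneous
algebras with at most one class for each pair form the \emph{largest} class,
closed under finite products and unions of chains, in which Question
\ref{question} has a positive answer (Corollary \ref{largest}). For an individual
algebra we give an exact criterion, and we show that no first-order criterion
exists. We also characterize the effect algebras in which pairwise compatibility
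suffices (Theorem \ref{mutual}).

The same method strengthens Jen\v ca's theorem with no additional hypothesis. An
internally compatible set not only lies in a block: the intersection of
\emph{all} blocks containing it has RDP (Theorem \ref{intersection}). The case of
the empty set answers \cite[Question 4.8]{J01} on the compatibility center.

Finally, for an orthocomplete homogeneous effect algebra $E$, we prove that
Question \ref{question} has the same answer in $E$ as in its orthoalgebra $E_S$
of sharp elements (Theorem \ref{transfer}), and that $E$ is a lattice whenever
$E_S$ is (Theorem \ref{lattice}). The latter statement was posed as a problem by
Jen\v ca. It is recorded by Bi\'nczak and Kaleta \cite{BK}, who proved it for
finite $E$ with $E_S=\{0,1\}$.

\section{Definitions and basic facts}

An \emph{effect algebra} is a set $E$ with elements $0,1$ and a commutative and
associative partial operation $\oplus$, such that each $a$ has exactly one $a'$
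with $a\oplus a'=1$, and $a\oplus1$ exists only for $a=0$. We write $a\le b$ and
$c=b\ominus a$ if $a\oplus c=b$. The operation $\oplus$ is cancellative, $\le$ is
a partial order, and $a\oplus b$ exists iff $a\le b'$; in this case we write
$a\perp b$. A \emph{subalgebra} is a subset containing $1$ and closed under
$\ominus$, hence also under $'$ and $\oplus$. A \emph{morphism} preserves $1$ and
existing sums. An \emph{orthoalgebra} is an effect algebra in which $a\perp a$
only for $a=0$. A family is \emph{orthogonal} if all its finite subfamilies have
sums. If these finite sums always have a supremum, then $E$ is
\emph{orthocomplete}.

The algebra $E$ has \emph{RDP} if each inequality $u\le v_1\oplus v_2$ yields a
decomposition $u=u_1\oplus u_2$ with $u_i\le v_i$. It is \emph{homogeneous} if
this is required only when $u\le v_1\oplus v_2\le u'$. All orthoalgebras are
homogeneous, and those with RDP are the Boolean algebras. A \emph{block} is a
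maximal subalgebra with RDP. By Zorn's lemma, each subalgebra with RDP lies in a
block.

A \emph{cover} of a finite set $F$ is a finite orthogonal family such that each
element of $F$ is the sum of a subfamily. A set $M$ is \emph{compatible} if all
its finite subsets have covers, \emph{internally compatible} if the covers can be
taken inside $M$, and \emph{mutually compatible} if all its two-element subsets
are compatible. Morphisms preserve these properties. By Zorn's lemma, each
compatible set lies in a maximal one, and likewise for mutually compatible sets.

An element $a$ is \emph{sharp} if $0$ is the only lower bound of $a,a'$. The set
of sharp elements is denoted by $E_S$. The center $C(B)$ of an effect algebra $B$
is a Boolean subalgebra with the following properties \cite{GFP}. For
$e\in C(B)$, the interval $[0,e]$ of $B$ is closed under existing sums, the meet
$x\wedge_B e$ in $B$ exists for all $x\in B$ and is additive in $x$, and
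$x=(x\wedge_B e)\oplus(x\wedge_B e')$.

\begin{proposition}[{\cite[Sections 3 and 4]{J01}}]\label{known}
An effect algebra with RDP is a compatible subset of itself. If $E$ is
homogeneous, then the following hold.
\begin{enumerate}
\item[(a)] Each finite compatible subset of $E$ lies in a block.
\item[(b)] If $B$ is a block, $y\in B$ and $x\le y,y'$, then $x\in B$.
\item[(c)] $E_S$ is a subalgebra and an orthoalgebra, and $B\cap E_S=C(B)$ for
each block $B$.
\end{enumerate}
\end{proposition}

From now on, $E$ is a homogeneous effect algebra unless stated otherwise.

We call a subalgebra $N$ \emph{closed} if $y\in N$ and $x\le y,y'$ imply
$x\in N$; this is the closure condition used in \cite{J01}. Blocks are closed.
Let $\gen M$ be the least closed subalgebra containing $M$. If $M$ lies in some
block, put
\[
D(M)=\bigcap\{B: B\text{ is a block and }M\subseteq B\}.
\]
Thus $D(\emptyset)$ is the \emph{compatibility center} $K(E)$.

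\begin{lemma}\label{closure}
If $M$ is compatible, then so is $\gen M$. A maximal compatible set $N$ is a
closed subalgebra, and $D(F)\subseteq N$ for each finite $F\subseteq N$.
\end{lemma}

\begin{proof}
The sets $D(F)$, for finite $F\subseteq M$, form a directed family of compatible
closed subalgebras. Their union is therefore a compatible closed subalgebra
containing $M$. Both assertions follow.
\end{proof}

\begin{definition}
The set of \emph{witnesses} of a pair $a,b\in E$ is
\[
W(a,b)=\{c\in E: c\le a,\ c\le b,\ a\ominus c\le b'\}.
\]
\end{definition}

A common lower bound $c$ of $a,b$ is a witness iff
$(a\ominus c)\oplus c\oplus(b\ominus c)$ exists. This triple is usually called a
Mackey decomposition; we borrow the word ``witness'' from \cite{J11}. Thus
$W(a,b)=W(b,a)$, this set is nonempty iff $\{a,b\}$ is compatible, and
$\{a,b,c\}$ lies in a block for each $c\in W(a,b)$. Note that
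\begin{equation}\label{split}
a=c\oplus d,\quad c\le b,\quad d\le b'\quad\Longrightarrow\quad c\in W(a,b).
\end{equation}
Since $a\le b\oplus b'$, a subalgebra with RDP contains a witness of each pair of
its elements.

\begin{lemma}\label{key}
For $c_1,c_2\in W(a,b)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\{a,c_1,c_2\}$ is compatible.
\item[(b)] $\gen{b,c_1}=\gen{b,c_2}$.
\item[(c)] There is $c\in E$ with $c_1,c_2\le c\le a,b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) implies (b): In a block containing $a,c_1,c_2$, apply RDP to
$c_2\le c_1\oplus(a\ominus c_1)$. We obtain $c_2=d\oplus e_2$ with $d\le c_1$ and
$e_2\le a\ominus c_1$. Put $e_1=c_1\ominus d$. Then
\[
c_2\oplus e_1=c_1\oplus e_2\le a,
\]
so $e_1\le a\ominus c_2$. Hence $e_1,e_2\le b'$. Also $e_i\le c_i\le b$, so
$e_1,e_2\in\gen b$. The displayed equality now gives (b).

(b) implies (c): A block $B$ containing $a,b,c_1$ also contains $c_2$. We have
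\[
(a\ominus c_1)\oplus(b\ominus c_2)=(a\ominus c_2)\oplus(b\ominus c_1).
\]
Indeed, both sums exist, and adding $c_2$ turns the equation into the identity
$(a\ominus c_1)\oplus b=a\oplus(b\ominus c_1)$. By RDP in $B$, we can write
$a\ominus c_1=p\oplus q$ with $p\le a\ominus c_2$ and $q\le b\ominus c_1$. Then
$c=c_1\oplus q=a\ominus p$ satisfies (c).

(c) implies (a): For $i=1,2$ we have
\begin{equation}\label{small}
c\ominus c_i\le b\quad\text{and}\quad c\ominus c_i\le a\ominus c_i\le b'.
\end{equation}
So a block containing $a,b,c_1$ contains both differences, hence $c$ and $c_2$.
\end{proof}

We write $c_1\sim c_2$ if these conditions hold. By (b), $\sim$ is an equivalence
relation on $W(a,b)$. By (c), it does not depend on the order of $a$ and $b$. We
shall use two consequences repeatedly. Any two witnesses in a block containing
$a,b$ are equivalent. A closed subalgebra containing $a,b$ and a witness contains
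the whole class of that witness. Note also that, by (\ref{small}), $\sim$ is
equality if $b$ is sharp.

\begin{definition}
A homogeneous effect algebra has \emph{directed witnesses} if any two witnesses
of the same pair are equivalent.
\end{definition}

The element $c$ in Lemma \ref{key}(c) is itself a witness, so the definition says
that each nonempty $W(a,b)$ is upward directed. For orthoalgebras it is the
familiar condition that Mackey decompositions are unique.

\section{Compatible sets and blocks}

We first show that, within a compatible set, RDP can be tested on pairs.

\begin{lemma}\label{pairs}
Let $N$ be a compatible closed subalgebra which contains a witness of each pair
of its elements. Then $N$ has RDP.
\end{lemma}

\begin{proof}
Let $u\le v_1\oplus v_2$ in $N$, and choose $c\in W(u,v_1)\cap N$. In a block
containing $u,v_1,v_2,c$, write $u=u_1\oplus u_2$ with $u_i\le v_i$. By
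(\ref{split}), $u_1\in W(u,v_1)$, and so $u_1\sim c$. Hence $u_1\in N$ and
$u_2=u\ominus u_1\in N$.
\end{proof}

\begin{theorem}\label{generated}
Let $M$ be a compatible subset of $E$. Then $\gen M$ has RDP iff each pair of
elements of $M$ has a witness in $\gen M$. In this case $M$ lies in a block. The
condition is satisfied by every internally compatible set.
\end{theorem}

\begin{proof}
Necessity is clear. For sufficiency, put $N=\gen M$, which is compatible by Lemma
\ref{closure}. For $b\in N$, let
\[
N_b=\{a\in N: W(a,b)\cap N\ne\emptyset\}.
\]
We claim that $N_b$ is a closed subalgebra. It contains $1$, since $b\in W(1,b)$.
If $y\in N_b$ and $x\le y,y'$, then $x\in N$, so $W(x,b)\neq\emptyset$. Each
element of $W(x,b)$ is below $y$ and $y'$, and hence belongs to $N$. Thus
$x\in N_b$.

Now let $a_1\le a_2$ in $N_b$, put $a=a_2\ominus a_1$, and choose
$c_i\in W(a_i,b)\cap N$. Take a block containing $a_1,a_2,b,c_1,c_2$. Since
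$b\le a_1\oplus a\oplus a_2'=1$, in this block we can write
\[
b=d_1\oplus d\oplus d_2,\qquad d_1\le a_1,\quad d\le a,\quad d_2\le a_2'.
\]
By (\ref{split}), $d_1\in W(b,a_1)$, $d_1\oplus d\in W(b,a_2)$ and $d\in W(b,a)$.
Hence $d_1\sim c_1$ and $d_1\oplus d\sim c_2$. Both elements therefore belong to
$N$, and so does $d$. Thus $a\in N_b$, which proves the claim.

For $b\in M$, the hypothesis gives $M\subseteq N_b$, so $N_b=N$. By the symmetry
of $W$, it follows that $M\subseteq N_b$ for every $b\in N$. So $N_b=N$ for every
$b\in N$, and Lemma \ref{pairs} applies.

Finally, let $M$ be internally compatible and $a,b\in M$. Write
$a=\bigoplus_{i\in I}x_i$ and $b=\bigoplus_{i\in J}x_i$ for a cover $(x_i)$ in
$M$. Then $\bigoplus_{i\in I\cap J}x_i$ is a witness in $\gen M$.
\end{proof}

\begin{definition}
An arbitrary effect algebra has the \emph{embedding property} if each of its
compatible subsets lies in a block.
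\end{definition}

Such an algebra must be homogeneous, because $u\le v_1\oplus v_2\le u'$ makes
$(u,v_1,v_2)$ an orthogonal family.

\begin{theorem}\label{embed}
The following are equivalent for a homogeneous effect algebra $E$.
\begin{enumerate}
\item[(a)] $E$ has the embedding property.
\item[(b)] For each compatible set $M$ and all $a,b\in M$, there is $c\in W(a,b)$
such that $M\cup\{c\}$ is compatible.
\item[(c)] The blocks of $E$ are exactly its maximal compatible subsets.
\end{enumerate}
These conditions hold if each $W(a,b)$ has only finitely many $\sim$-classes.
\end{theorem}

\begin{proof}
(a) implies (b): Take $c$ in a block containing $M$.

(b) implies (c): A maximal compatible set is a subalgebra with RDP, by Lemmas
\ref{closure} and \ref{pairs}. It lies in a block, and equals that block by
maximality. Conversely, a block lies in a maximal compatible set. The latter is a
block, so the two coincide.

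It is clear that (c) implies (a).

For the last assertion we check (b). Let $c_1,\dots,c_k$ represent the classes of
$W(a,b)$. If no $M\cup\{c_i\}$ is compatible, there are finite sets
$F_i\subseteq M$ such that $F_i\cup\{c_i\}$ is not compatible. Choose a block
containing $\{a,b\}\cup F_1\cup\dots\cup F_k$. It contains a witness of $a,b$
together with its class. Thus it contains some $c_i$, a contradiction.
\end{proof}

Recall that a poset has \emph{interpolation} if, whenever $x_1,x_2\le y_1,y_2$,
there is $z$ with $x_1,x_2\le z\le y_1,y_2$. Every lattice has interpolation.

\begin{corollary}
Effect algebras with interpolation, orthomodular posets, and homogeneous effect
algebras with finitely many blocks have the embedding property. Those of the
first two kinds have directed witnesses.
\end{corollary}

\begin{proof}
Suppose that interpolation holds and $u\le v_1\oplus v_2\le u'$. Choose $z$ with
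$u,v_2\le z\le u\oplus v_2,v_1\oplus v_2$. Then $u_1=z\ominus v_2$ satisfies
$u_1\le u,v_1$ and $u\ominus u_1\le v_2$. So the algebra is homogeneous, and Lemma
\ref{key}(c) always holds. In an orthomodular poset, a witness of $a,b$ is their
meet \cite{PP}. Finally, choose for each class of $W(a,b)$ a block containing
$a,b$ and that class. Different classes give different blocks.
\end{proof}

For an infinite cardinal $\kappa$, let $E^{(\kappa)}$ be the subalgebra of the
direct power $E^\kappa$ formed by the functions that are constant outside a set
of cardinality less than $\kappa$. We call that constant the \emph{eventual
value}. For $\kappa=\omega$ this is a bounded Boolean power; compare \cite{FP}.
The algebra $E^{(\kappa)}$ is homogeneous: choose the required decompositions
coordinatewise, making the same choice at all coordinates where the given
functions take their eventual values. If $E$ is an orthoalgebra, so is
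$E^{(\kappa)}$.

\begin{theorem}\label{directed}
Let $E$ be a homogeneous effect algebra and $\kappa$ an infinite cardinal. The
following are equivalent.
\begin{enumerate}
\item[(a)] $E$ has directed witnesses.
\item[(b)] For each compatible set, there is a least closed subalgebra with RDP
containing it.
\item[(c)] The intersection of each nonempty family of blocks has RDP.
\item[(d)] The intersection of any two blocks has RDP.
\item[(e)] $E^{(\kappa)}$ has the embedding property.
\end{enumerate}
If they fail, then $E^{(\kappa)}$ has a subset of cardinality $\kappa$ which lies
in no block, although each of its subsets of smaller cardinality lies in a block.
\end{theorem}

\begin{proof}
Assume (a). A closed subalgebra with RDP that contains $a,b$ then contains all of
$W(a,b)$. By Lemma \ref{pairs}, the intersection of a nonempty family of such
subalgebras has RDP. This gives (c), hence (d), and together with Theorem
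\ref{embed} it gives (b). Moreover, $E^{(\kappa)}$ has directed witnesses, since
the element in Lemma \ref{key}(c) can be chosen coordinatewise as above. So (e)
follows from Theorem \ref{embed}.

Now suppose that $c_0,c_1\in W(a,b)$ are not equivalent, and choose blocks $B_i$
containing $a,b,c_i$. A witness of $a,b$ in $B_0\cap B_1$ would be equivalent to
both $c_0$ and $c_1$. Hence no subalgebra of $B_0\cap B_1$ containing $a,b$ has
RDP, and (b), (c), (d) fail.

Partition $\kappa$ into sets $I_0,I_1$ of cardinality $\kappa$. For
$\alpha\in I_i$, let $g_\alpha$ take the value $c_i$ at $\alpha$ and the value $0$
elsewhere. Let $\bar a,\bar b$ be the constant functions with values $a,b$, and
put
\[
M=\{\bar a,\bar b\}\cup\{g_\alpha:\alpha<\kappa\}.
\]
As $c_0\neq c_1$, one of them is nonzero, so $|M|=\kappa$. For
$J\subseteq\kappa$ with $|J|<\kappa$, consider the functions in $E^{(\kappa)}$
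with values in $B_1$ on $J\cap I_1$ and in $B_0$ elsewhere. They form a
subalgebra, which has RDP by coordinatewise choice. It contains $\bar a,\bar b$
and all $g_\alpha$ with $\alpha\in J$. Thus each subset of $M$ of cardinality
less than $\kappa$ lies in a block. In particular, $M$ is compatible.

Suppose that a block contains $M$. It also contains some $f\in W(\bar a,\bar b)$.
For $\alpha\in I_i$, evaluation at $\alpha$ shows that $f(\alpha)\in W(a,b)$ and
that $\{a,f(\alpha),c_i\}$ is compatible. So $f(\alpha)\sim c_i$. But $f$ takes
its eventual value both on $I_0$ and on $I_1$. Hence $c_0\sim c_1$, a
contradiction.
\end{proof}

\begin{corollary}\label{largest}
Consider the classes of effect algebras that are closed under isomorphisms,
finite direct products and unions of chains of subalgebras, and whose members all
have the embedding property. There is a largest such class, namely the class of
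homogeneous effect algebras with directed witnesses.
\end{corollary}

\begin{proof}
Homogeneity and directedness of the sets $W(a,b)$ pass to products and to unions
of chains. So this class qualifies, by Theorem \ref{embed}. Let $E$ belong to any
class of the stated kind. Then $E$ is homogeneous. The algebra $E^{(\omega)}$ is
the union of a chain of subalgebras isomorphic to $E,E^2,E^3,\dots$, so it has
the embedding property. Apply Theorem \ref{directed}.
\end{proof}

The next theorem gives the exact range in which pairwise compatibility suffices,
as it does in \cite{R}. For orthomodular posets, it is the classical theorem on
regular logics; see \cite{PP}.

\begin{theorem}\label{mutual}
The following are equivalent for an arbitrary effect algebra $E$.
\begin{enumerate}
\item[(a)] Each mutually compatible subset lies in a block.
\item[(b)] $E$ is homogeneous, and each mutually compatible subset with three
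elements is compatible.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (a) implies the embedding property, and (b) follows.

Assume (b), and let $c_1,c_2\in W(a,b)$. The elements $c_1$ and $a\ominus c_2$ are
below $a$. They are orthogonal, being below $b$ and $b'$ respectively. Hence
$\{a,c_1,a\ominus c_2\}$ is mutually compatible and lies in a block. That block
contains $c_2$, so $c_1\sim c_2$. Thus $E$ has directed witnesses, and
$W(a,b)\subseteq D(\{a,b\})$ for each compatible pair.

Let $N$ be a maximal mutually compatible set and $a,b\in N$. For each $x\in N$,
some block contains $a,b,x$, and this block contains $D(\{a,b\})$. By maximality,
$D(\{a,b\})\subseteq N$. Hence $N$ is a subalgebra containing all witnesses of
all its pairs. Given $u\le v_1\oplus v_2$ in $N$, write $u=u_1\oplus u_2$ with
$u_i\le v_i$ in a block containing $u,v_1,v_2$. Then
$u_1\in W(u,v_1)\subseteq N$, and so $u_2\in N$. Thus $N$ has RDP and lies in a
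block.
\end{proof}

\section{Intersections of blocks and sharp elements}

An intersection of two blocks need not have RDP. This is well known for
orthoalgebras (see \cite{HHLN}), and Theorem \ref{directed} says exactly when it
happens. Nevertheless, $D(M)$ has RDP for every set $M$ satisfying the condition
of Theorem \ref{generated}. The reason is that two blocks can be cut at a common
element and recombined.

\begin{lemma}\label{splice}
Let $R_1,R_2$ be subalgebras of $E$ with RDP, and let $b\in R_1\cap R_2$. Then
some block contains $(R_1\cap[0,b])\cup(R_2\cap[0,b'])$.
\end{lemma}

\begin{proof}
With $b$ as its unit, $R_1\cap[0,b]$ is an effect algebra with RDP. By Proposition
\ref{known}, each of its finite subsets has a cover in $R_1\cap[0,b]$ with sum at
most $b$. The corresponding statement holds for $R_2$ and $b'$. The concatenation
of two such covers is orthogonal. So the union is internally compatible, and
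Theorem \ref{generated} applies.
\end{proof}

\begin{theorem}\label{intersection}
Let $M$ be a compatible subset of a homogeneous effect algebra, and suppose that
each pair of elements of $M$ has a witness in $\gen M$. Then $D(M)$ has RDP. In
particular, this is so for every internally compatible set $M$.
\end{theorem}

\begin{proof}
By Theorem \ref{generated}, there is a block $B_1\supseteq M$. So $D=D(M)$ is a
compatible closed subalgebra containing $\gen M$.

\smallskip
\noindent\emph{Claim.} Let $b\in D$. If $W(m,b)\cap D\ne\emptyset$ for all
$m\in M$, then $W(a,b)\cap D\ne\emptyset$ for all $a\in D$.

\smallskip
To prove this, fix $a\in D$ and $c_1\in W(a,b)\cap B_1$. Let $B_2$ be any block
containing $M$, and choose $c_2\in W(a,b)\cap B_2$. Lemma \ref{splice} gives a
block
\[
B_3\supseteq(B_1\cap[0,b])\cup(B_2\cap[0,b']).
\]
By assumption, each $m\in M$ is the sum of an element of $D\cap[0,b]$ and an
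element of $D\cap[0,b']$. Hence $M\subseteq B_3$, and therefore $a\in B_3$. Also
$c_1$ and $a\ominus c_2$ belong to $B_3$, so $c_2\in B_3$. Thus $c_1\sim c_2$,
which implies $c_1\in B_2$. Since $B_2$ was arbitrary, $c_1\in D$. The Claim is
proved.

The assumption of the Claim holds for each $b\in M$. By its conclusion and the
symmetry of $W$, the assumption holds for each $b\in D$. A second application
shows that $D$ contains a witness of each of its pairs. Now use Lemma
\ref{pairs}.
\end{proof}

\begin{corollary}
The compatibility center of every homogeneous effect algebra has RDP.
\end{corollary}

\begin{proof}
Take $M=\emptyset$.
\end{proof}

In the rest of this section, $E$ is orthocomplete and homogeneous. An element is
\emph{meager} if $0$ is the only sharp element below it. We use three published
facts. The first two are due to Jen\v ca \cite{J10} (see also \cite{NP12}); for
the third, see Tkadlec \cite{T}.
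\begin{enumerate}
\item[(O1)] There is a greatest sharp element $x\dn$ below each $x\in E$, and
every block containing $x$ contains the interval $[x\dn,x]$.
\item[(O2)] Any two meager elements have a meet.
\item[(O3)] Any two elements have a maximal common lower bound.
\end{enumerate}
The element $x\up=((x')\dn)'$ is the least sharp element above $x$, and
$x_M=x\ominus x\dn$ is meager. By (O1),
\begin{equation}\label{local}
\{x\dn,x\up\}\cup[0,x_M]\subseteq D(\{x\}).
\end{equation}

\begin{lemma}\label{form}
Let $B$ be a block, $a,b\in B$ and $c\in W(a,b)\cap B$. Then
\[
c=(a\dn\wedge_B b\dn)\oplus p\oplus q
\]
for some $p\le a_M$ and $q\le b_M$.
\end{lemma}

\begin{proof}
All meets are taken in $B$. The elements $s=a\dn$, $t=b\dn$ and $r=s\wedge t$ are
central in $B$. Since $a\ominus c\le b'\le t'$, we have $(a\ominus c)\wedge r=0$.
Hence $c\wedge r=a\wedge r=r$, and
\[
c=r\oplus(c\wedge s')\oplus(c\wedge s\wedge t').
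\]
The last two terms are below $a\wedge s'=a_M$ and $b\wedge t'=b_M$ respectively.
\end{proof}

In particular, the only witness of two sharp elements $s,t$ in a block $B$
containing them is $s\wedge_Bt$. So $W(s,t)$ is the same in $E$ and in $E_S$.
Also, a subset of $E_S$ which is compatible in $E$ is compatible in $E_S$, since
each of its finite subsets lies in the center of a block.

\begin{theorem}\label{transfer}
Let $E$ be an orthocomplete homogeneous effect algebra.
\begin{enumerate}
\item[(a)] $E$ has directed witnesses iff each pair in $E_S$ has at most one
witness.
\item[(b)] $E$ has the embedding property iff $E_S$ has it.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Necessity holds because $\sim$ is equality on the witnesses of a sharp pair.
Conversely, let $c_1,c_2\in W(a,b)$ and choose blocks $B_i$ containing $a,b,c_i$.
By uniqueness, $a\dn\wedge_{B_1}b\dn=a\dn\wedge_{B_2}b\dn$. Lemma \ref{form} and
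(\ref{local}) now give $c_1\in B_2$, so $c_1\sim c_2$.

(b) If a subset of $E_S$ lies in a block $B$ of $E$, then it lies in the Boolean
subalgebra $C(B)$ of $E_S$. This proves necessity.

Conversely, assume that $E_S$ has the embedding property, and let $N$ be a maximal
compatible subset of $E$. It suffices to prove that $N$ has RDP. By Lemma
\ref{closure} and (\ref{local}), $N$ is a closed subalgebra which contains
$x\dn$, $x\up$ and $[0,x_M]$ for each $x\in N$. Choose a Boolean subalgebra $A$ of
$E_S$ containing $N\cap E_S$. Fix $a,b\in N$ and put
\[
s=a\dn,\qquad t=b\dn,\qquad r=s\wedge_A t.
\]
We shall prove that $r\in N$. Let $F\subseteq N$ be finite with $s,t\in F$, and
let $B$ be a block containing $F$. Let $z$ be the join in $C(B)$ of the elements
$(x_M)\up$, $x\in F$.

\smallskip
\noindent\emph{Claim.} $C(B)\cap[0,z]\subseteq A$.

\smallskip
Each element of $C(B)\cap[0,z]$ is a finite sum of elements $e\in C(B)$ such that
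$e\le m\up$, where $m=x_M$ for some $x\in F$. It suffices to treat such an $e$.
Put $g=(m\wedge_Be)\up$. Then $g\in N\cap E_S$ and $g\le e$. Moreover,
\[
m=(m\wedge_Be)\oplus(m\wedge_Be')\le g\oplus(m\up\ominus e).
\]
The right-hand side is sharp, so it is above $m\up$. Cancellation gives $e\le g$.
Thus $e=g\in A$, and the Claim is proved.

In particular $z\in A$. By Lemma \ref{splice}, there is a block
\[
B^*\supseteq(B\cap[0,z])\cup(A\cap[0,z']).
\]
For $x\in F$, write
\[
x=x_M\oplus(x\dn\wedge_Bz)\oplus(x\dn\wedge_Bz').
\]
The first two terms belong to $B\cap[0,z]$. The third equals
$x\dn\ominus(x\dn\wedge_Bz)$, so it belongs to $A\cap[0,z']$ by the Claim. Hence
$F\subseteq B^*$.

The last two terms decompose $x\dn$, within $A$, into parts below $z$ and $z'$.
Therefore $s\wedge_Bz=s\wedge_Az$ and $t\wedge_Bz=t\wedge_Az$. The element
$s\wedge_Bt\wedge_Bz$ is a witness of this pair, and it belongs to $A$ by the
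Claim. As $A$ is Boolean, it equals $r\wedge_Az$. So
$r\wedge_Az\in B\cap[0,z]$, and
$r=(r\wedge_Az)\oplus(r\wedge_Az')\in B^*$.

We have shown that $N\cup\{r\}$ is compatible. Hence $r\in N$. Take a block $B_0$
containing $a,b,r$. It contains $s,t$, and $r=s\wedge_{B_0}t$ because
$r\in W(s,t)$. By Lemma \ref{form}, the nonempty set $W(a,b)\cap B_0$ lies in $N$.
Lemma \ref{pairs} completes the proof.
\end{proof}

Thus an orthocomplete homogeneous effect algebra whose sharp elements form an
orthomodular poset has the embedding property. The property of being a lattice is
also decided by the sharp elements.

\begin{theorem}\label{lattice}
An orthocomplete homogeneous effect algebra $E$ is a lattice iff $E_S$ is a
lattice.
\end{theorem}

\begin{proof}
Necessity is known \cite{JR}. Assume that $E_S$ is a lattice. It is then an
orthomodular lattice, so orthogonal sums in $E_S$ are joins in $E_S$. We first
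observe the following.
\begin{enumerate}
\item[($*$)] If $u,v$ belong to a block $B$ and $u,v\le e\in E_S$, then there is
$f\in C(B)$ with $u,v\le f\le e$.
\end{enumerate}
Indeed, let $f=u\up\oplus(v\up\wedge_B(u\up)')$, the join of $u\up$ and $v\up$ in
$C(B)$. Both summands are sharp and below $e$, so $f\le e$.

If $u\perp v$ and $u,v\le e\in E_S$, then $u,v$ lie in a block, and ($*$) gives
$u\oplus v\le f\le e$. So $[0,e]$ is closed under existing sums for each sharp
$e$.

Next we show that two elements have a meet in $E$ if each of them is sharp or
meager. For two meager elements this is (O2). For sharp $s,t$, their meet in
$E_S$ is their meet in $E$, since $u\le s,t$ implies $u\up\le s,t$. Let $m$ be
meager and $t$ sharp. By (O3), they have a maximal lower bound $r$. Let $v$ be any
lower bound. A block $B$ containing $m$ contains $r$ and $v$, by (\ref{local}).
Choose $f\in C(B)$ with $r,v\le f\le t$. Then $r,v\le m\wedge_Bf\le m,t$.
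Maximality gives $r=m\wedge_Bf\ge v$, so $r=m\wedge t$.

Now let $x,y\in E$ be arbitrary, and write $s=x\dn$, $m=x_M$, $t=y\dn$, $n=y_M$.
Since $t\perp n$, the sums
\[
g_1=(s\wedge t)\oplus(s\wedge n),\qquad g_2=(m\wedge t)\oplus(m\wedge n)
\]
exist. As $s$ is sharp, $g_1\le s$. Take a block $B$ containing $m$. It contains
$m\wedge t$, $m\wedge n$ and $e=(m\wedge t)\up$. We have $e\le t$, so $n\le e'$,
and therefore
\[
g_2\le(m\wedge_Be)\oplus(m\wedge_Be')=m.
\]
It follows that
\[
g=(s\wedge t)\oplus(s\wedge n)\oplus(m\wedge t)\oplus(m\wedge n)
\]
exists and $g\le x$. By symmetry, $g\le y$.

Let $u\le x,y$. A block containing $u$ and $x$ contains $s$ and $m$, so
$u=u_1\oplus u_2$ with $u_1\le s$ and $u_2\le m$. Since $u_i\le y$, the same
argument splits each $u_i$ into a part below $t$ and a part below $n$. Hence
$u_i\le g_i$ and $u\le g$. Thus $g=x\wedge y$. Joins are obtained by
complementation.
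\end{proof}

\section{Examples and counterexamples}

We now answer Question \ref{question}. The idea is to glue finite free Boolean
algebras along their generators, while keeping the meets of the generators
distinct. Carrying out the gluing in an ordered group guarantees that the result
is an effect algebra.

\begin{theorem}\label{counter}
There is a countable orthocomplete orthoalgebra $L$ in which every block is finite
and some infinite subset is compatible. In particular, $L$ does not have the
embedding property.
\end{theorem}

\begin{proof}
Let $\xi_1,\xi_2,\dots$ be the coordinate functions on the set of all infinite
sequences of zeros and ones. Let $V$ be the additive group generated by these
functions and the constant $1$. For $n\ge2$, let $G_n$ be the group of
integer-valued functions that depend only on the first $n$ coordinates. Let $G$ be
the direct sum of the groups $G_n$, and let $G^+$ consist of those $f=(f_n)\in G$
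whose components are all pointwise nonnegative. Put
\[
\sigma(f)=\sum_nf_n,\qquad
Z=\{f\in G: f_n\in V\text{ for all }n,\ \sigma(f)=0\},\qquad H=G/Z.
\]
The map $\sigma$ factors through $H$. Let $H^+$ be the image of $G^+$. If
$h\in H^+$, then $\sigma(h)\ge0$, and $\sigma(h)=0$ only for $h=0$. Hence $H^+$ is
the positive cone of a partial order on $H$.

For $g\in G_n$, let $[g]_n$ be the class of the family with $g$ at index $n$ and
zeros elsewhere. For $v\in V$, the class $[v]_n$ is the same for all $n$ with
$v\in G_n$; denote it by $[v]$. Define
\[
L=\{h\in H:0\le h\le[1]\},
\]
with the addition of $H$ whenever the sum stays in $L$. This is a countable effect
algebra. If $h\perp h$, then $0\le2\sigma(h)\le1$, so $\sigma(h)=0$ and $h=0$.
Thus $L$ is an orthoalgebra.

The map $g\mapsto[g]_n$ is a morphism from the Boolean algebra of $\{0,1\}$-valued
members of $G_n$ into $L$. Its range contains $[\xi_1],\dots,[\xi_n]$. Therefore
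\[
M=\{[\xi_i]:i\ge1\}
\]
is compatible. It is infinite, because $\sigma([\xi_i])=\xi_i$.

\smallskip
\noindent\emph{Claim.} If $f\in G^+$ represents $[1]$, then all its components are
$\{0,1\}$-valued and at most two of them are nonzero.

\smallskip
Indeed, the components belong to $V$, are nonnegative, and add up to $1$. So they
are $\{0,1\}$-valued. The maximum and the minimum of $k+\sum k_i\xi_i$ differ by
$\sum|k_i|$. Hence a nonzero component is $1$, $\xi_i$ or $1-\xi_i$. Each of these
has mean at least $1/2$ under the fair coin measure, and the Claim follows.

Suppose that $(h_k)_{k\ge1}$ is an orthogonal sequence of nonzero elements of $L$,
and choose representatives $f^k\in G^+$. For each $K$, we can add an element of
$G^+$ to $f^1+\dots+f^K$ to obtain a representative of $[1]$. By the Claim, there
are two indices $n,m$ outside which all the $f^k$ vanish, and the components of
every partial sum are $\{0,1\}$-valued. The components at $n$ and $m$ are
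described by $2^n+2^m$ values, and each $f^k$ raises at least one of these values.
So $K\le2^n+2^m$ for all $K$, which is absurd.

Thus every orthogonal family in $L$ has only finitely many nonzero members, and
$L$ is orthocomplete. The blocks of $L$ are Boolean algebras with no infinite
disjoint family of nonzero elements. Hence they are finite, and none contains $M$.
\end{proof}

Since $L$ is countable, ``finitely many'' cannot be replaced by ``countably many''
in Theorem \ref{embed}. The example also shows that the remark preceding
\cite[Proposition 4.5]{J01}, which places the compatible subsets of an
orthoalgebra in blocks, is not valid for infinite subsets. That proposition itself
is unaffected.

\begin{example}\label{kappa}
Repeat the construction using only the indices $n=2,3$, and call the resulting
orthoalgebra $L_0$. It is finite, since each element has a representative with
$\{0,1\}$-valued components. The elements $[\xi_1\xi_2]_2$ and $[\xi_1\xi_2]_3$
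are witnesses of $[\xi_1],[\xi_2]$. They are different, because
$\xi_1\xi_2\notin V$. So $L_0$ does not have directed witnesses, although, being
finite, it has the embedding property.

Let $\kappa$ be an infinite cardinal. By Theorem \ref{directed}, the orthoalgebra
$L_0^{(\kappa)}$ has a compatible subset of cardinality $\kappa$ that lies in no
block, while all its subsets of smaller cardinality lie in blocks.
\end{example}

The next result explains why the elementary condition of Corollary \ref{largest}
has no counterpart for individual algebras.

\begin{proposition}
There are two elementarily equivalent orthoalgebras of which exactly one has the
embedding property.
\end{proposition}

\begin{proof}
The algebra $L_0^{(\omega)}$ does not have the property. The full power
$L_0^\omega$ has it. Indeed, each coordinate projection of a compatible set is a
finite compatible set, so it lies in a block of $L_0$, and the product of these
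blocks has RDP.

Identify a function $\omega\to L_0$ with its family of level sets, which is
indexed by the finite set $L_0$. The relation $f\oplus g=h$ is then expressed by
finitely many Boolean equations in the level sets. The same formulas interpret
$L_0^\omega$ in the power set of $\omega$, and $L_0^{(\omega)}$ in the algebra of
finite and cofinite subsets of $\omega$. By Tarski's theorem, any two infinite
atomic Boolean algebras are elementarily equivalent \cite[Section 5.5]{CK}. Hence
so are the two orthoalgebras.
\end{proof}

Finally, orthocompleteness cannot be omitted from Theorems \ref{transfer} and
\ref{lattice}, even if $x\dn$ exists for all $x$.

\begin{example}
Let $H$, $L$ and $M$ be as in the proof of Theorem \ref{counter}. Order
$H\times\mathbb Z$ lexicographically, and let $E$ be the interval from $(0,0)$ to
$([1],0)$. If $u\le v_1\oplus v_2\le u'$ in $E$, then $u\perp u$, so $u=(0,k)$ for
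some $k\geq 0$. If some $v_i$ has a nonzero first coordinate, then $u\le v_i$.
Otherwise we decompose $k$ in the nonnegative integers. Thus $E$ is homogeneous.
Every nonzero element of $E$ is above $(0,1)$, so $E_S$ has just two elements.

The map $x\mapsto(x,0)$ from $L$ to $E$ and the first projection $\pi:E\to L$ are
morphisms. Hence $M\times\{0\}$ is compatible. If it lay in a block $B$, then
$\pi(B)$ would be an internally compatible subset of $L$ containing $M$. This is
impossible by Theorems \ref{generated} and \ref{counter}. So $E$ lacks the
embedding property. Consequently, it does not have directed witnesses and it is
not a lattice.
\end{example}

\end{document}
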